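# Acyclic edge-colorings with Δ + 1 colors in graphs of logarithmic girth

Claude

*Autonomous unpublished manuscript*

**Abstract.** A proper edge-coloring is acyclic if every cycle receives at least three colors. It is conjectured that $\Delta+2$ colors suffice for such a coloring of any graph of maximum degree $\Delta$. Alon, Sudakov, and Zaks verified this for graphs of girth $\Omega(\Delta\log\Delta)$, and Nešetřil and Wormald showed that $\Delta+1$ colors suffice for random regular graphs. We prove that $\Delta+1$ colors suffice for *every* graph of girth at least $C\log\Delta$, where $C$ is an absolute constant. This number of colors is optimal for regular graphs, and to our knowledge it was not previously available under any girth assumption. It follows that the Linear Arboricity Conjecture holds for graphs of girth at least $C\log\Delta$; earlier results required girth linear in $\Delta$. The proof adapts Bernshteyn and Dhawan's method of randomly truncated multi-step chains.

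## 1. Introduction

In a proper edge-coloring, any two color classes together form a disjoint union of paths and even cycles. Two long-standing conjectures assert that the cycles can be avoided at almost no cost in the number of colors. In this paper we study both of them for graphs without short cycles. Graphs are finite and simple unless stated otherwise, and logarithms are to base $2$.

**Definition 1.1.** A proper edge-coloring of a graph $G$ is ***acyclic*** if the union of any two color classes is a forest. The ***acyclic chromatic index*** $a'(G)$ is the least number of colors in such a coloring.

If $G$ is $\Delta$-regular with $\Delta\ge2$, then $a'(G)\ge\Delta+1$, because the union of two disjoint perfect matchings contains a cycle. One further color is believed to be always enough:

**Conjecture 1.2** (Fiamčík [Fia78]; Alon–Sudakov–Zaks [ASZ01]). *Every graph $G$ of maximum degree $\Delta$ satisfies $a'(G)\le\Delta+2$.*

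A bound linear in $\Delta$ is due to Alon, McDiarmid, and Reed [AMR91]. Its constant has been lowered many times, notably by Esperet and Parreau [EP13], who used entropy compression. Cai, Perarnau, Reed, and Watts [CPRW17] obtained $(1+\varepsilon)\Delta$ colors when the girth and $\Delta$ are large in terms of $\varepsilon$. The conjectured bound itself is known when the girth is large in terms of $\Delta$:

**Theorem 1.3** (Alon–Sudakov–Zaks [ASZ01]). *There is a constant $c$ such that every graph $G$ of maximum degree $\Delta$ and girth at least $c\Delta\log\Delta$ satisfies $a'(G)\le\Delta+2$.*

Alon, Sudakov, and Zaks also raised the possibility that regular graphs almost never need the last color. Basavaraju, Chandran, and Kummini [BCK10] found many exceptions among graphs with dense parts. On the other hand, a typical regular graph attains the lower bound:

**Theorem 1.4** (Nešetřil–Wormald [NW05]). *For fixed $\Delta\ge2$, a random $\Delta$-regular graph $G$ asymptotically almost surely satisfies $a'(G)=\Delta+1$.*

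These two theorems leave the following problem open:

> *Does large girth alone guarantee an acyclic edge-coloring with $\Delta+1$ colors?*

The proof of Theorem 1.3 starts with a proper edge-coloring and spends one new color on breaking the two-colored cycles. This cannot answer the question, since there are graphs of arbitrarily large girth that need $\Delta+1$ colors even for a proper coloring (for instance, regular graphs of odd order). Our main result gives a positive answer and also reduces the required girth exponentially.

**Theorem 1.5** (Acyclic $(\Delta+1)$-edge-coloring). *There is an absolute constant $C$ such that every graph $G$ of maximum degree $\Delta\ge2$ and girth at least $C\log\Delta$ satisfies $a'(G)\le\Delta+1$. If $G$ is regular, then equality holds.*

The case $\Delta=2$ is trivial, and the case $\Delta=3$ is known [BC08, AMM12]. For $\Delta\ge4$ we prove more: the last color is used sparsely, and the two-colored paths have length bounded in terms of $\Delta$.

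**Theorem 1.6** (Short two-colored paths). *There is an absolute constant $C$ with the following property. Let $G$ have maximum degree $\Delta\ge4$ and girth at least $C\log\Delta$. Then there are an induced matching $X$ and a proper $\Delta$-edge-coloring of $G-X$ in which every component of the union of two color classes is a path with at most $\Delta^C$ vertices.*

The second conjecture concerns the ***linear arboricity*** $\mathrm{la}(G)$, the least number of forests of maximum degree at most $2$ that partition $E(G)$. Akiyama, Exoo, and Harary [AEH80] conjectured that $\mathrm{la}(G)\le\lceil(\Delta+1)/2\rceil$. For general $n$-vertex graphs, Lang and Postle [LP23] proved the bound $\Delta/2+O(\sqrt\Delta\log^4\Delta)$, and Christoph, Draganić, Girão, Hurley, Michel, and Müyesser [CDG+25] proved $\Delta/2+O(\log n)$. Alon [Alo88] established the exact bound for regular graphs of even degree and girth at least $50\Delta$, and for those of odd degree and girth at least $100\Delta$ that have a perfect matching. For even degree, the girth requirement was recently lowered to $\Delta$ by Mishra [Mis25]; see [AMR26] for infinite graphs. Grouping the colors of Theorem 1.5 into pairs gives the following.

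**Corollary 1.7** (Linear arboricity). *Every graph $G$ of maximum degree $\Delta\ge2$ and girth at least $C\log\Delta$ satisfies $\mathrm{la}(G)\le\lceil(\Delta+1)/2\rceil$.*

We have not tried to make $C$ small. We do not prove either conjecture for graphs with short cycles, and, as explained in §2.2, logarithmic girth is the natural limit of our construction. This suggests the next step:

**Question 1.8.** Does Theorem 1.5 hold with $C\log\Delta$ replaced by an absolute constant?

The paper is organized as follows. We outline the argument in §2. In §3 we fix notation and state the main technical result, Theorem 3.3. The coloring procedure behind it is described in §4 and analyzed in §5. Theorems 1.5 and 1.6 are deduced in §6.

## 2. Informal Overview

This section is only a guide, and none of the proofs depend on it.

### 2.1. Truncated multi-step chains

Multi-step Vizing chains were developed by Grebík and Pikhurko [GP20], Bernshteyn [Ber22], and Christiansen [Chr23]; random truncation of alternating paths appears also in [DHZ19, SV19]. Our model is the algorithm of Bernshteyn and Dhawan [BD23], from which we take three ingredients.

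1. Alternating paths are stopped at random places, after $\mathrm{poly}(\Delta)$ edges, and are joined into multi-step chains.
2. When a chain runs into itself, the random choices responsible are made again.
3. The process terminates because a chain has many possible continuations but can be retraced from its far end in only a few ways.

In [BD23] these ideas serve to color one more edge quickly. We use them to control the shape of the finished coloring.

### 2.2. Coloring the blocks

Suppose $\Delta$ is divisible by $4$, and split $G$ into *blocks* of maximum degree $4$. As in [Alo88, ASZ01], a sparse set $X$ of edges receives a special color. In our argument, however, $X$ is chosen before any other edge is colored.

At each vertex, pair up the edges of each block at random. This decomposes the block into trails, each of which moves like a random walk and stops when it happens to meet $X$. Labeling each trail alternately splits the block into two graphs of maximum degree $2$. Labeling their paths alternately produces four matchings. This is the classical Euler partition technique [Gab76], with random pairings.

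A two-colored path now has at least three possible continuations at every vertex. In a graph of girth $g$, it therefore reaches a specified distant vertex at a specified time with probability $3^{-\Omega(g)}$. It also meets $X$ after $\mathrm{poly}(\Delta)$ steps. So it is unlikely to close up once $g\ge C\log\Delta$.

### 2.3. Resampling

The course of a two-colored path depends on the paths in the graphs of degree $2$, and these depend on the trails. A failure is thus certified by a family of chains with at most three steps, and we resample the variables along those chains.

A chain might visit exponentially many different vertices, so a direct dependency count is useless. This is where the third ingredient enters: in any one configuration, only $\mathrm{poly}(\Delta)$ such chains end at a given vertex. The entropy compression argument of Moser and Tardos [MT10], which we use in the form of their theorem, then shows that the resampling stops.

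## 3. Notation and Preliminaries

### 3.1. General conventions

We identify a set of edges with the spanning subgraph it forms. The distance between two edges is the least distance in $G$ between an endpoint of one and an endpoint of the other. A set of edges is ***$D$-separated*** if its distinct members are at distance at least $D$. Thus the $2$-separated sets are the induced matchings. If $G$ has maximum degree at most $\Delta$, where $\Delta\ge2$, then

$$\text{at most }\Delta^{k+2}\text{ edges lie within distance }k\text{ of a given edge.}\tag{3.1}$$

**Lemma 3.1** (Moser–Tardos [MT10]). *Consider finitely many independent random variables and finitely many events, each determined by a specified nonempty set of at most $Q$ variables. Suppose that, for each variable, the events whose sets contain it have probabilities summing to at most $1/(4Q)$. Then repeatedly picking an event that holds and resampling its variables almost surely leads to an assignment in which no event holds.*

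*Proof.* By [MT10, Theorem 1.2], it is enough to find numbers $x(A)\in(0,1)$ with $\mathbb P[A]\le x(A)\prod_B(1-x(B))$, where $B$ ranges over the other events sharing a variable with $A$. Discard the null events and put $x(A):=2\,\mathbb P[A]$. The product is at least $1-\sum_Bx(B)\ge1/2$. ∎

### 3.2. Blocks and ports

**Definition 3.2** (Block systems). A ***block system*** in $G$ is a family of pairwise disjoint sets of edges, called ***blocks***, such that:

- each block is declared ***thin*** (of width $1$) or ***wide*** (of width $4$), and at least one is wide;
- the maximum degree of each block is at most its width;
- the widths sum to at most $\Delta$.

A block of width $b$ has its own palette of $b$ colors. A pair of distinct colors is ***active*** if at least one of them belongs to a wide block.

**Theorem 3.3.** *For every integer $D\ge2$ there is a constant $C_D$ with the following property. Let $\Delta\ge4$, and let $G$ have maximum degree at most $\Delta$ and girth at least $C_D\log\Delta$. Let $X_0\subseteq E(G)$ be $3D$-separated, and consider a block system whose union $W$ is disjoint from $X_0$. Then there are a set $X\subseteq W$ and a proper coloring of $W\setminus X$, in which each block uses its own palette, such that:*

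- *$X_0\cup X$ is $D$-separated, and*
- *for every active pair, each component of the union of the two color classes is a path with at most $\Delta^{C_D}$ vertices.*

Until the end of §5 we work in the setting of this theorem. Let $c$ be sufficiently large in terms of $D$, and put

$$R:=\lceil c\log\Delta\rceil,\qquad \ell:=16^R,\qquad \Lambda:=3\ell\Delta^2\le2^{5R},\qquad g:=500R.$$

We choose $C_D$ so that $G$ has girth at least $g$ and $\ell\le\Delta^{C_D}$.

For each block of width $b$, give every vertex $b$ ***ports*** belonging to that block. Each edge of the block occupies one such port at each of its ends, and different edges occupy different ports. Once $X$ is chosen, a port is ***free*** if it is not occupied by an edge of $W\setminus X$.

### 3.3. Choosing where chains stop

A ***pattern*** is an ordered pair $(A,B)$ of blocks, possibly equal, at least one of which is wide. An ***$(A,B)$-path*** is a directed path of positive length whose edges lie in $A,B,A,B,\dots$, in this order. It ***has an exit*** if its last vertex has a free port in the block that would come next.

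**Lemma 3.4.** *There is a set $X\subseteq W$ such that $X_0\cup X$ is $D$-separated and the following holds. For every pattern $(A,B)$, every edge of $A\setminus X$, directed either way, is the first edge of an $(A,B)$-path in $W\setminus X$ that has length at most $R$ and has an exit.*

*Proof.* Call an edge of $W$ *eligible* if its distance from every edge of $X_0$ is at least $D$.

We claim that each path in $W$ with $2D+2$ edges contains an eligible edge. Otherwise, each of its edges is within distance $D-1$ of a member of $X_0$. The members corresponding to consecutive edges are at distance at most $2D$, so they all coincide. The ends of the path are then at distance at most $2D+1$, contradicting the girth assumption.

Fix a pattern $(A,B)$ and a directed edge of $A$. The $(A,B)$-paths in $W$ of length at most $R$ that start with this edge form a tree. The requirement for this pattern and edge is met in either of the following cases:

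- one of these paths ends at a vertex with an unoccupied port in the next block;
- $X$ contains an edge of the tree.

Indeed, if the first edge is not in $X$, follow the relevant path and stop before its first edge in $X$, if there is one. So it is enough for $X$ to meet every tree for which the first case fails. Call these trees *full*.

In a full tree, a vertex at depth between $1$ and $R-1$ has at least three children if the next block is wide, and one child otherwise. Hence there are at least $3^{R/2-D-2}$ vertices at depth $R-2D-2$. By the claim, there is an eligible edge below each of them. By (3.1), we can select at least $3^{R/2-D-2}/\Delta^{2D+2}$ eligible edges of the tree at pairwise distances greater than $2D$.

Mark each edge independently with probability $p:=\Delta^{-D-2}$. Let $X$ consist of the marked eligible edges that have no other marked edge within distance $D-1$. Then $X_0\cup X$ is $D$-separated. Each eligible edge lies in $X$ with probability at least $p(1-p\Delta^{D+1})\ge p/2$, and these events are independent for the selected edges. So $X$ misses a given full tree with probability at most

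$$\eta:=\exp\left(-\frac{3^{R/2-D-2}}{2\Delta^{3D+4}}\right).$$

A tree has at most $4^R$ edges, so this event depends on at most $4^R\Delta^{D+1}$ marks. By choosing the pattern and tracing a path backward, we see that an edge lies in at most $4^R\Delta^2$ trees. Hence a mark affects at most $4^R\Delta^{D+3}$ events. For large $c$ we have $4\cdot16^R\Delta^{2D+4}\eta\le1$, and Lemma 3.1 applies. ∎

Fix such a set $X$, and let $G'$ be the spanning subgraph of $G$ with edge set $W\setminus X$.

## 4. The Coloring Procedure

We first explain how random choices at the vertices give a coloring of the ports. We then describe the resampling algorithm and show that its output is correct.

### 4.1. Three levels of chains

Fix a linear order on the ports, and identify the palette of each wide block with $\{0,1\}^2$. We regard each edge of $G'$ as a ***wire*** joining the two ports it occupies.

For each vertex $v$, let $\omega_v$ consist of the following independent uniform choices:

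- for each wide block, a partition of its four ports at $v$ into two pairs;
- for each of these ports, a first bit and a second bit.

The variables $\omega_v$ are independent, and $\omega=(\omega_v)_{v\in V(G)}$ is called a ***configuration***. It determines the following objects.

**Level 1.** Join paired ports by a ***link***. The components formed by these links and the wires of the wide blocks are the ***chains of level 1***. Each is a path or a cycle in which links and wires alternate. On a path, give every port a *first digit* in $\{0,1\}$, so that the digits agree across wires, differ across links, and the least port of the path receives its own first bit. On a cycle, do the same after ignoring the wire at the least port.

**Level 2.** At each vertex, each wide block now has two ports with first digit $0$ and two with first digit $1$. Link the ports with equal first digits. These links and the wires of the wide blocks form the ***chains of level 2***. Assign *second digits* by the same rule, using the second bits.

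The color of a port in a wide block is its pair of digits. A port in a thin block gets the only color of that block. Every color now appears on exactly one port of each vertex.

**Level 3.** For each active pair $\{\alpha,\beta\}$ separately, link the ports colored $\alpha$ and $\beta$ at every vertex. These links, together with the wires whose ports are both colored $\alpha$ or both colored $\beta$, form ***chains of level 3***.

**Definition 4.1** (Short chains). A chain is ***short*** if it is a path with at most $\ell$ links, and ***long*** otherwise. In particular, all cycles are long.

A chain *meets* a set $U$ of vertices if it has a link at a vertex of $U$. Let $N_j(U)$ be the set of vertices reached from $U$ by following a chain of level $j$ across at most $\ell$ wires; in particular, $U\subseteq N_j(U)$. Put $N(U):=N_1(U)\cup N_2(U)\cup N_3(U)$. Thus the iterate $N^i(v)$ consists of the ends of the $i$-step truncated chains starting at $v$.

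A chain can be followed in either direction, and a vertex carries at most $\Delta+\binom\Delta2\le\Delta^2$ links. Therefore, in *every* configuration,

$$w\in N^i(v)\iff v\in N^i(w),\qquad\text{and}\qquad |N^i(v)|\le\Lambda^i.\tag{4.1}$$

### 4.2. The algorithm and its correctness

**Definition 4.2** (Ready sets and supports). Let $U$ be a set of vertices.

- $U$ is always ***$1$-ready***, and $S_1(U):=U$.
- $U$ is ***$2$-ready*** if all chains of level 1 meeting $U$ are short. We put $S_2(U):=N_1(U)$.
- $U$ is ***$3$-ready*** if all chains of level 2 meeting $U$ are short and $N_2(U)$ is $2$-ready. We put $S_3(U):=N_1(N_2(U))$.

A vertex $v$ is ***$j$-bad*** if a long chain of level $j$ meets $v$ and $N_j(v)$ is $j$-ready. In this case its ***certificate*** consists of $v$, $j$, the set $S_j(N_j(v))$, and the restriction of $\omega$ to that set.

If $U$ is $3$-ready, then every wire with an end in $U$ joins two ports of the same color. For a wire in a wide block, this is because its chains of levels 1 and 2 are paths.

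**Lemma 4.3** (Locality). *Let $\omega$ and $\omega'$ be configurations.*

1. *If $U$ is $j$-ready under $\omega$, and $\omega'$ agrees with $\omega$ on $S_j(U)$, then $U$ is $j$-ready under $\omega'$, with the same set $S_j(U)$ and the same links of level at most $j$ at its vertices.*
2. *If $v$ is $j$-bad under $\omega$, and $\omega'$ agrees with its certificate, then $v$ is $j$-bad under $\omega'$, with the same certificate.*

*Proof.* Part 1 is clear for $j=1$. For $j=2$, the chains of level 1 meeting $U$ lie entirely in $N_1(U)$. So these chains, and the first digits on them, are unchanged. For $j=3$, the previous case shows that the first digits on $N_2(U)$ are unchanged. Hence so are the chains of level 2 meeting $U$, and the second digits on them.

For part 2, apply part 1 to $U=N_j(v)$. Following a chain of level $j$ from $v$ across at most $\ell$ wires gives the same result in both configurations. (For $j=3$, we also use the observation preceding the lemma.) Doing this in both directions reveals whether the chain is short. ∎

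> **Algorithm 4.4** (Resampling along chains)
>
> **Input:** The graph $G'$, with its blocks and ports.
> **Output:** A coloring of the ports.
>
> 1. Sample a configuration $\omega$.
> 2. **While** some vertex $v$ is $j$-bad for some $j\in\{1,2,3\}$: resample $\omega_u$ for all $u\in S_j(N_j(v))$.
> 3. **Return** the coloring determined by $\omega$.

**Lemma 4.5.** *If Algorithm 4.4 terminates, then it yields a coloring as required in Theorem 3.3.*

*Proof.* Suppose there is a long chain at termination, and take one of least level $j$. Then every set is $j$-ready, so the vertices of this chain are $j$-bad, a contradiction. Thus all chains are short.

In particular, the two ports of each wire have the same color, which we give to the corresponding edge. This edge-coloring is proper. For an active pair, the two-colored components correspond to chains of level 3, so they are paths with at most $\ell$ vertices. ∎

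## 5. Analysis of Algorithm 4.4

The main estimate is the following.

**Lemma 5.1.** *For every vertex $w$, the probability that some long chain meets $N^3(w)$ in a random configuration is at most $1/(12\Lambda^6)$.*

We prove it by moving to a tree, where the distribution of the coloring can be computed exactly.

### 5.1. Comparison with a tree

Let $T$ be the universal cover of the component of $w$ in $G'$, that is, the possibly infinite tree of non-backtracking walks starting at $w$. Let $o$ be its root and $\pi\colon T\to G'$ the projection, so that $\pi(o)=w$. Blocks, ports, and wires lift to $T$. Order the ports of $T$ by their projections, breaking ties by a fixed enumeration. This is a well-order.

Give the vertices of $T$ independent variables, and carry out the construction of §4.1. A chain in $T$ traces a non-backtracking walk, so it is a finite or infinite path visiting each vertex at most once. The rule for digits applies to all such paths. Consequently, every wire of $T$ joins ports of the same color. Lemma 4.3 holds in $T$ with the same proof.

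**Lemma 5.2.** *The probability in Lemma 5.1 is at most $\mathbb P[\mathcal L]+\mathbb P[\mathcal I]$, where the following are events in $T$:*

- *$\mathcal L$: some long chain meets $N^5(o)$;*
- *$\mathcal I$: $\pi$ is not injective on $N^6(o)$.*

*Proof.* Call a configuration on $T$ *tame* if all chains meeting $N^3(o)$ are short, $N^4(o)$ is $3$-ready, and $\pi$ is injective on $K:=S_3(N^4(o))$. Every configuration outside $\mathcal L\cup\mathcal I$ is tame.

The *record* of a tame configuration is the set $K$ together with the values of the variables on $K$. By Lemma 4.3, any configuration agreeing with a record has the same links on $N^4(o)$, is tame, and has the same record.

For a record $\tau$, let $A_\tau$ be the set of configurations $\omega$ on $G'$ whose lift $\omega\circ\pi$ agrees with $\tau$. The sets $A_\tau$ are disjoint, since the lift has at most one record. As $\pi$ is injective on $K$, the probability of $A_\tau$ equals the probability of the record $\tau$ in $T$. Hence

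$$\mathbb P\Big[\bigcup_\tau A_\tau\Big]\ge1-\mathbb P[\mathcal L]-\mathbb P[\mathcal I].$$

It remains to show that no long chain meets $N^3(w)$ when $\omega\in A_\tau$. Equip $T$ with the configuration $\omega\circ\pi$. A short chain of level 1 in $T$ is mapped by $\pi$, as a covering, onto a chain of level 1 in $G'$. The image has an endpoint, so it is a path, and the covering is an isomorphism. The least ports correspond, so the first digits are preserved.

Since $N^4(o)$ is $3$-ready, $\pi$ therefore preserves first digits on $N_2(N^4(o))$. The same argument now applies to the chains of level 2 meeting $N^4(o)$, so $\pi$ preserves colors on $N^4(o)$. It follows that each chain meeting $N^3(o)$, of any level, projects isomorphically onto a chain of $G'$. By induction, $N^i(w)=\pi(N^i(o))$ for $i\le3$, and all chains meeting these sets are short. ∎

### 5.2. Multi-step chains as random walks

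The ***state*** of a vertex consists of its pairings and the colors of its ports. A state is ***admissible*** if the ports of each block receive the distinct colors of its palette, and paired ports have different first digits. An assignment of admissible states to the vertices of a subtree is ***consistent*** if the two ports of each edge of the subtree have the same color.

**Lemma 5.3.** *The states on a finite subtree $S\subseteq T$ are uniformly distributed among the consistent assignments.*

*Proof.* Let $k$ be the number of wide blocks, let $s:=|V(S)|$, and let $e$ be the number of edges of $S$ in wide blocks. Any prescribed pairings on $S$ have probability $3^{-ks}$.

Condition on all pairings in $T$. The $2ks$ links of level 1 on $S$ and the $e$ wires form $2ks-e$ paths. These lie on different chains, since a path in a tree cannot leave a subtree and return to it. Different chains use independent bits. So each of the $2^{2ks-e}$ consistent choices of first digits on $S$ is equally likely.

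After conditioning also on all first bits, the same reasoning applies to the second digits. Thus every consistent assignment has probability $3^{-ks}\,4^{-(2ks-e)}$. ∎

We may therefore reveal the states one vertex at a time, keeping the revealed set connected. When a new vertex is entered through a port, its state is uniform among the admissible states that give this port the color already seen at the other end of the wire.

**Definition 5.4** (Legs and routes). A ***leg*** is an instruction of one of the following two forms, where $1\le t\le\ell$:

- traverse $t$ edges colored $\alpha,\beta,\alpha,\dots$, where $\{\alpha,\beta\}$ is an active pair;
- traverse $t$ edges, starting with a color $\alpha$ from a wide block, and then always leaving through the port paired with the port of entry.

A ***route*** is a possibly empty sequence of at most six legs. An attempt to follow a route ***dies*** if it is directed to a free port or back along the edge just traversed.

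There are at most $\ell\Delta^2$ legs, and hence at most $\Lambda^6$ routes.

Every subpath of a chain in $T$ with between $1$ and $\ell$ edges is described by a leg; note that chains of level 2 are two-colored. If $x\in N^i(o)$, then the path from $o$ to $x$ splits into at most $i$ such subpaths. This follows by induction on $i$: for any vertex $y$, the path from $o$ to $x$ is an initial part of the path from $o$ to $y$, followed by a final part of the path from $y$ to $x$. Therefore, for $i\le6$,

$$\text{every subpath of the path from }o\text{ to }x\in N^i(o)\text{ follows a route with at most }i\text{ legs.}\tag{5.1}$$

A route prescribes the block of each of its edges. We discard routes with two consecutive edges in the same thin block, as they always die. Let $b_i$ be the width of the block of the $i$-th edge. For $i\ge2$, put $s_i:=1$ if edges $i-1$ and $i$ are in the same block, and $s_i:=0$ otherwise. Then

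$$n_i:=b_i\,(3/4)^{s_i}\in\{1,3,4\}$$

is the number of ports in the prescribed block other than the port of entry.

**Lemma 5.5.** *Suppose the states on a finite subtree have been revealed, and a route is followed from one of its vertices, with the first edge leaving the subtree. For $i\ge2$, condition on everything revealed up to the traversal of edge $i-1$, but not on the state of its far end. Then either the attempt is certain to die at the next step, or the port selected for edge $i$ is uniform among the $n_i$ available ports.*

*Proof.* If the instruction asks for the color of the port of entry, the attempt dies. Otherwise it selects another port of the prescribed block. By Lemma 5.3, the distribution of the new state is invariant under all permutations of the $n_i$ available ports. ∎

### 5.3. Long chains and intersections

**Lemma 5.6.** $\mathbb P[\mathcal L]\le1/(24\Lambda^6)$.

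*Proof.* Suppose a long chain meets $x\in N^5(o)$. Let $y$ be the vertex of this chain closest to $o$. Then $y$ lies on the path from $o$ to $x$. The chain has at least $\ell$ wires, so it continues from $y$ for at least $\ell/2$ edges in one direction, moving away from $o$. By (5.1), some route whose last leg has length $\ell/2$ can be followed from $o$.

Fix such a route. Suppose we have just traversed an edge of its last leg, with at least $R$ edges still to go. The blocks along this leg follow a pattern. Lemma 3.4 gives a path with this pattern that starts with the current edge, has length at most $R$, and has an exit. By Lemma 5.5, with conditional probability at least $4^{-R}$ we follow its lift and then select a free port.

The leg contains $\lfloor(\ell/2-1)/R\rfloor\ge8^R$ consecutive opportunities of this kind. A union bound over the routes gives

$$\mathbb P[\mathcal L]\le\Lambda^6\,(1-4^{-R})^{8^R}\le\Lambda^6\exp(-2^R)\le\frac1{24\Lambda^6},$$

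since $\Lambda\le2^{5R}$ and $R$ is large. ∎

In the next lemma we compare the number of ways to follow a route forward with the number of ways to retrace it from its end.

**Lemma 5.7.** $\mathbb P[\mathcal I]\le1/(24\Lambda^6)$.

*Proof.* Suppose $x,x'\in N^6(o)$ are distinct and $\pi(x)=\pi(x')$. Their distance in $T$ is at least $g$. Let $z$ be the last common vertex of the paths from $o$ to $x$ and to $x'$. We may assume that $x$ is at distance at least $g/2$ from $z$. By (5.1), there are routes $\rho_0$ from $o$ to $z$, $\rho'$ from $z$ to $x'$, and $\rho$ from $z$ to $x$.

Fix one of the at most $\Lambda^{18}$ such triples of routes, and let $t\ge g/2$ be the length of $\rho$. Follow $\rho_0$ and $\rho'$, revealing the states of all visited vertices. This determines $z$, $x'$, and the first edge of $\rho$. We need only consider the case in which this edge leaves the revealed subtree. By Lemma 5.5, $\rho$ then follows any given path with conditional probability at most $\prod_{i=2}^t n_i^{-1}$.

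We count the possible paths whose end projects to $\pi(x')$. Each is determined by its projection, which is a non-backtracking walk from $\pi(z)$ to $\pi(x')$ with prescribed blocks. Put $h:=g/2-1$, and choose edges $t,t-1,\dots,h+1$ of this walk in that order. There are at most $b_t$ choices for edge $t$, and at most $b_i(3/4)^{s_{i+1}}$ choices for edge $i<t$. The first $h$ edges are then determined, because $2h<g$. So the number of paths is at most

$$\prod_{i=h+1}^t b_i\ \prod_{i=h+2}^t(3/4)^{s_i}\ \le\ \frac43\prod_{i=h+1}^t n_i.$$

The conditional probability that $\rho$ ends above $\pi(x')$ is therefore at most $\frac43\prod_{i=2}^h n_i^{-1}$.

Within a leg, no two consecutive edges are both in thin blocks. Since there are at most six legs, at least $(h-7)/2=g/4-4$ of the edges $2,\dots,h$ are in wide blocks, and $n_i\ge3$ for each of them. Hence

$$\mathbb P[\mathcal I]\le\Lambda^{18}\,3^{5-g/4}\le\frac1{24\Lambda^6},$$

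where we used $g/4=125R$ and $\Lambda^{24}\le2^{120R}$. ∎

Lemmas 5.2, 5.6, and 5.7 together prove Lemma 5.1.

### 5.4. Termination

*Proof of Theorem 3.3.* To each possible certificate, associate the event that $\omega$ agrees with it. By Lemma 4.3, for fixed $v$ and $j$ these events partition the event that $v$ is $j$-bad. Thus Algorithm 4.4 is the procedure of Lemma 3.1 for this family of events. Since $S_j(N_j(v))\subseteq N^3(v)$, each event involves at most $Q:=\Lambda^3$ variables.

Fix a vertex $w$. The sum of the probabilities of the events involving $\omega_w$ equals

$$\mathbb E\,\big|\{(v,j)\,:\,v\text{ is }j\text{-bad and }w\in S_j(N_j(v))\}\big|.$$

By (4.1), every vertex $v$ counted here lies in $N^3(w)$. So the set has at most $3\Lambda^3$ elements, and it is empty unless a long chain meets $N^3(w)$. By Lemma 5.1, the sum is at most

$$\frac{3\Lambda^3}{12\Lambda^6}=\frac1{4Q}.$$

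By Lemma 3.1 the algorithm terminates almost surely, and Lemma 4.5 completes the proof. ∎

## 6. Proof of Theorems 1.5 and 1.6

We use two classical facts; see [Die17, Chapter 2] for the theorems of Petersen and Tutte.

- **(P)** A graph of maximum degree at most $2k$ decomposes into $k$ subgraphs of maximum degree at most $2$. This follows from Petersen's $2$-factor theorem, applied to a $2k$-regular supergraph.
- **(T)** Let $Y\subseteq V(G)$. If, for every $S\subseteq V(G)$, at most $|S|$ odd components of $G-S$ are contained in $Y$, then $G$ has a matching covering $Y$. This follows from Tutte's theorem after adding a clique on at least $|V(G)|$ vertices, joined to all of $V(G)\setminus Y$, that makes the total number of vertices even.

### 6.1. Reducing an odd maximum degree

**Lemma 6.1.** *Let $G$ have maximum degree $\Delta\ge5$ and girth at least $50\log\Delta$. Then there are a matching $M_0$ and an $18$-separated set $X_0\subseteq E(G)\setminus M_0$ such that $G-M_0-X_0$ has maximum degree at most $\Delta-1$.*

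*Proof.* Let $Z$ be a maximal set of vertices at pairwise distances at least $20$. Let $Y$ be the set of vertices of degree $\Delta$ outside $Z$. We claim that at least $\Delta$ edges leave every nonempty set $U\subseteq Y$.

Suppose fewer do. Then $|U|>\Delta$, since otherwise at least $|U|(\Delta-|U|+1)\ge\Delta$ edges would leave $U$. So $G[U]$ has average degree greater than $\Delta-1\ge4$, and it contains a subgraph of minimum degree at least $3$. The girth assumption gives $|U|\ge2^{25\log\Delta-1}=\Delta^{25}/2$.

On the other hand, every vertex of $U$ is within distance $19$ of $Z$, and $Z\cap U=\varnothing$. So it is within distance $18$ of one of the fewer than $\Delta$ vertices of $U$ incident to a leaving edge. This gives $|U|\le\Delta^{20}$, a contradiction.

By the claim, each component of $G-S$ contained in $Y$ sends at least $\Delta$ edges to $S$. There are thus at most $|S|$ such components, and (T) yields a matching $M_0$ covering $Y$. Every vertex of degree $\Delta$ missed by $M_0$ lies in $Z$. Form $X_0$ by choosing one edge at each such vertex. ∎

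### 6.2. Assembling the coloring

*Proof of Theorem 1.6.* Take $C:=\max\{50,C_2,C_6\}$. If $\Delta$ is odd, let $M_0$ and $X_0$ be given by Lemma 6.1. If $\Delta$ is even, put $M_0=X_0=\varnothing$ and omit $M_0$ from the block systems below. In both cases, $H:=G-M_0-X_0$ has maximum degree at most $d:=2\lfloor\Delta/2\rfloor\ge4$.

**(Case 1)** $d\equiv0\pmod4$. By (P), we can split $H$ into $d/4$ wide blocks. Add $M_0$ as a thin block, so that the total width is $\Delta$, and apply Theorem 3.3 with $D=2$. The uncolored edges form an induced matching. Since there is at most one thin block, all pairs of colors are active, and we are done.

**(Case 2)** $d\equiv2\pmod4$. By (P), we can split $H$ into graphs $B$ and $H'$ of maximum degree at most $4$ and $d-4$, respectively. Apply Theorem 3.3 with $D=6$ to the wide block $B$ and the thin block $M_0$; this is allowed because $X_0$ is $18$-separated. We obtain a $6$-separated set $X_1$ with $X_0\subseteq X_1\subseteq X_0\cup B\cup M_0$, and a partition of $B\setminus X_1$ into matchings $M_1,\dots,M_4$. The union of any two of the matchings

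$$M_0\setminus X_1,\qquad M_1,\qquad M_2\tag{6.1}$$

consists of paths with at most $\Delta^{C_6}$ vertices.

The graph $H'\cup M_3\cup M_4$ has maximum degree at most $d-2$, which is a positive multiple of $4$. Split it into $(d-2)/4$ wide blocks by (P), and add the matchings (6.1) as thin blocks. The total width is $\Delta$. Apply Theorem 3.3 again, with $D=2$ and with $X_1$ in place of $X_0$. The uncolored edges form an induced matching, and the active pairs of colors have the required property. Any other pair consists of subsets of two of the matchings (6.1), so it has the property as well. ∎

*Proof of Theorem 1.5.* Paths and cycles can be acyclically edge-colored with three colors. Every connected graph of maximum degree $3$ other than $K_4$ and $K_{3,3}$ can be acyclically edge-colored with four; this is proved in [BC08] for non-regular graphs and in [AMM12] for cubic graphs. So we may assume $\Delta\ge4$.

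Take the coloring from Theorem 1.6 and give the edges of $X$ a new color. The resulting $(\Delta+1)$-edge-coloring is proper. A two-colored cycle would have to use the new color, and so it would contain two edges of $X$ joined by a third edge. This is impossible, since $X$ is an induced matching. The lower bound for regular graphs was noted in the introduction. ∎

## References

[AEH80] J. Akiyama, G. Exoo, and F. Harary. *Covering and packing in graphs III: Cyclic and acyclic invariants*, Math. Slovaca **30** (1980).

[Alo88] N. Alon. *The linear arboricity of graphs*, Israel J. Math. **62** (1988).

[AMR91] N. Alon, C. McDiarmid, and B. Reed. *Acyclic coloring of graphs*, Random Structures Algorithms **2** (1991).

[ASZ01] N. Alon, B. Sudakov, and A. Zaks. *Acyclic edge colorings of graphs*, J. Graph Theory **37** (2001).

[AMM12] L. D. Andersen, E. Máčajová, and J. Mazák. *Optimal acyclic edge-coloring of cubic graphs*, J. Graph Theory **71** (2012).

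[AMR26] L. Aurichi, R. S. Monteiro, and C. F. Rodrigues. *Linear arboricity conjecture for infinite graphs*, arXiv:2610.02065 (2026).

[BC08] M. Basavaraju and L. S. Chandran. *Acyclic edge coloring of subcubic graphs*, Discrete Math. **308** (2008).

[BCK10] M. Basavaraju, L. S. Chandran, and M. Kummini. *$d$-regular graphs of acyclic chromatic index at least $d+2$*, J. Graph Theory **63** (2010).

[Ber22] A. Bernshteyn. *A fast distributed algorithm for $(\Delta+1)$-edge-coloring*, J. Combin. Theory Ser. B **152** (2022).

[BD23] A. Bernshteyn and A. Dhawan. *Fast algorithms for Vizing's theorem on bounded degree graphs*, arXiv:2303.05408 (2023).

[CPRW17] X. S. Cai, G. Perarnau, B. Reed, and A. B. Watts. *Acyclic edge colourings of graphs with large girth*, Random Structures Algorithms **50** (2017).

[Chr23] A. B. G. Christiansen. *The power of multi-step Vizing chains*, STOC (2023).

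[CDG+25] M. Christoph, N. Draganić, A. Girão, E. Hurley, L. Michel, and A. Müyesser. *New bounds for linear arboricity and related problems*, preprint (2025).

[Die17] R. Diestel. *Graph Theory*, 5th ed., Springer (2017).

[DHZ19] R. Duan, H. He, and T. Zhang. *Dynamic edge coloring with improved approximation*, SODA (2019).

[EP13] L. Esperet and A. Parreau. *Acyclic edge-coloring using entropy compression*, European J. Combin. **34** (2013).

[Fia78] J. Fiamčík. *The acyclic chromatic class of a graph*, Math. Slovaca **28** (1978).

[Gab76] H. N. Gabow. *Using Euler partitions to edge color bipartite multigraphs*, Internat. J. Comput. Inform. Sci. **5** (1976).

[GP20] J. Grebík and O. Pikhurko. *Measurable versions of Vizing's theorem*, Adv. Math. **374** (2020).

[LP23] R. Lang and L. Postle. *An improved bound for the linear arboricity conjecture*, Combinatorica **43** (2023).

[Mis25] T. K. Mishra. *The linear arboricity conjecture for graphs with large girth*, preprint (2025).

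[MT10] R. A. Moser and G. Tardos. *A constructive proof of the general Lovász Local Lemma*, J. ACM **57** (2010).

[NW05] J. Nešetřil and N. C. Wormald. *The acyclic edge chromatic number of a random $d$-regular graph is $d+1$*, J. Graph Theory **49** (2005).

[SV19] H.-H. Su and H. T. Vu. *Towards the locality of Vizing's theorem*, STOC (2019).
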